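# Cramér's moderate deviations and optimal convergence rates for martingales with uncertain conditional variances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_n$ be a martingale in $\mathbf R^d$ whose increments have conditional laws in a prescribed family. No concentration of the quadratic characteristic $\langle S\rangle_n$ is assumed. By Peng's central limit theorem, the extreme values of $\mathbf E\varphi(S_n/\sqrt n,\langle S\rangle_n/n)$ converge to their analogues for continuous martingales. We determine the rate in every dimension. Under fourth moments and without ellipticity, it is $n^{-1/2}$ for smooth $\varphi$ and $n^{-1/4}$ for Lipschitz $\varphi$, and both exponents are optimal. Under ellipticity, the rate for Lipschitz $\varphi$ is at most $n^{-1/2}\ln n$. We also bound the relative error, and obtain Cramér's moderate deviations for the largest tail probabilities of normalized and standardized martingales.

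**Keywords:** Martingales; Cramér's moderate deviations; Berry–Esseen bounds; Peng's central limit theorem; $G$-normal distribution.

## 1. Introduction

Let $S_n$ be a sum of $n$ i.i.d. centered random variables with variance $\sigma^2>0$. Two classical theorems measure the accuracy of the central limit theorem (CLT). Under a third moment, the Berry–Esseen theorem bounds the absolute error by a multiple of $n^{-1/2}$. Under an exponential moment, Cramér [5] bounded the relative error:
$$
\left|\ln\frac{\mathbf P(S_n>x\sigma\sqrt n)}{1-\Phi(x)}\right|\le C\,\frac{1+x^3}{\sqrt n},\qquad 0\le x\le c\sqrt n, \tag{1.1}
$$
where $\Phi$ is the standard normal distribution function.

Now let $S_n$ be a martingale, and suppose that $\langle S\rangle_n-n\sigma^2$ is bounded. For bounded increments, Bolthausen [3] showed that the absolute error has the exact order $n^{-1/2}\ln n$. Extending the work of Grama and Haeusler [13], Fan, Grama and Liu [8] proved (1.1) under a conditional Bernstein condition, with the right-hand side replaced by
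$$
C\left(\frac{x^3}{\sqrt n}+(1+x)\frac{\ln n}{\sqrt n}\right). \tag{1.2}
$$
For recent results with a Gaussian limit, see Fang, Koike and Su [10], Su and Sun [22] and Jirak [15].

The assumption on $\langle S\rangle_n$ excludes many models. Fan and Shao [9] set out to weaken it to
$$
\mathbf P\big(|\langle S\rangle_n/n-\sigma^2|\ge y\big)\le Ce^{-cny^2},\qquad y>0, \tag{1.3}
$$
and to treat the normalized martingale $S_n/\sqrt{\langle S\rangle_n}$. However, a random quadratic characteristic can change the law of $S_n$ by more than (1.2) allows. In the spirit of [3, 18], take a simple random walk and freeze it at its first visit to $0$ after time $n-\sqrt n$. Then $0\le n-\langle S\rangle_n\le\sqrt n$, so (1.3) holds. But $\mathbf P(S_n=0)\ge cn^{-1/4}$, and symmetry gives $\mathbf P(S_n>0)\le\frac12-cn^{-1/4}$. Hence the bound (1.2), stated under (1.3) in the April 2022 version of [9], fails at $x=0$.

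In this paper we drop concentration altogether and change the reference law. We only prescribe a family of admissible conditional laws for the increments. The question is then how large $\mathbf E\varphi(S_n/\sqrt n,\langle S\rangle_n/n)$ can be. By Peng's CLT [19] (see also [6]), the supremum converges to $u(1,0,0)$, where
$$
\partial_tu=\sup_{a\in\Gamma}\big\langle a,\tfrac12D_y^2u+D_zu\big\rangle,\qquad u(0,y,z)=\varphi(y,z), \tag{1.4}
$$
and $\Gamma$ is the closed convex hull of the admissible covariance matrices.

Quantitative results in this setting were given by Fang, Peng, Shao and Song [11]. For Lipschitz functions on the line and elliptic $\Gamma$, Song [21] obtained the rate $n^{-\alpha/2}$, where $\alpha\in(0,1)$ is a Hölder exponent from the regularity theory of (1.4). Without ellipticity, Krylov [17] obtained $n^{-1/6}$ under third moments, and $n^{-1/4}$ when the fourth moments are bounded and the third moments vanish. See Huang and Liang [14] and Blessing *et al.* [2] for several dimensions. These are the best general rates known to us. The obstacle to the classical rate is that Lindeberg's method uses three bounded derivatives of $u$, which the general theory of (1.4) does not provide.

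Our purpose is to reach the classical rates. We prove the rate $n^{-1/2}$ in Peng's CLT in every dimension, together with a relative error bound of Cramér's order. For real martingales with conditional variances in a fixed interval $[\underline\sigma^2,\overline\sigma^2]\subset(0,\infty)$, it follows that
$$
\left|\ln\frac{\sup\mathbf P\big(S_n>x\sqrt{\langle S\rangle_n}\big)}{\Psi(x)}\right|\le C\left(\frac{x^3}{\sqrt n}+(1+x)\frac{(\ln n)^{5/2}}{\sqrt n}\right),\qquad 0\le x\le c\sqrt n,
$$
where $\Psi(x)$ is the same supremum over continuous martingales.

The proof uses no third derivatives. We interpolate between two control problems. Along the optimal paths of each intermediate problem, and under a conjugate measure, the normalized Hessian of the value function is a matrix supermartingale. Its log-determinant controls the sum of all replacement errors. Estimating derivatives along optimal paths is the idea behind Evans' adjoint method [7], and one-sided Hessian bounds for value functions go back to Krylov [16].

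Section 2 states the results and Section 3 gives two applications. Sections 4–7 contain the proofs. From now on, $c$ and $C$ are positive constants that depend only on $d$ and on the number $H$ below, and may change at each occurrence.

## 2. Main results

Let $\Theta$ be a nonempty family of centered laws on $\mathbf R^d$. Write $a_\mu$ for the covariance matrix of $\mu\in\Theta$, and $\Gamma$ for the closed convex hull of these matrices in the Euclidean space $\mathbf S^d$ of symmetric matrices.

Let $\mathcal M$ be the class of martingales $S_n=\sum_{i=1}^n\eta_i$, on arbitrary filtered spaces, such that the conditional law of $\eta_i$ given $\mathcal F_{i-1}$ lies almost surely in $\Theta$. Put $\langle S\rangle_n=\sum_{i=1}^n\mathbf E(\eta_i\eta_i^{\mathsf T}|\mathcal F_{i-1})$. Let $\mathcal M_c$ be the class of continuous martingales with $M_0=0$ and $\langle M\rangle_t=\int_0^ta_s\,ds$, where $a_s\in\Gamma$. For a function $\varphi(y,z)$ on $\mathbf R^d\times\mathbf S^d$, set
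$$
\mathcal E_n^+\varphi=\sup_{\mathcal M}\mathbf E\varphi\Big(\frac{S_n}{\sqrt n},\frac{\langle S\rangle_n}{n}\Big),\qquad
\mathcal G^+\varphi=\sup_{\mathcal M_c}\mathbf E\varphi(M_1,\langle M\rangle_1).
$$
Define $\mathcal E_n^-$ and $\mathcal G^-$ with infima. For functions of $y$ alone, $\mathcal G^+$ is the $G$-normal distribution.

We use the following conditions, in which $H\ge1$.

**(A1)** $\int|\xi|^4\mu(d\xi)\le H$ for all $\mu\in\Theta$.

**(A2)** Some convex combination $a$ of the matrices $a_\mu$ satisfies $a\ge H^{-1}I$.

Their stronger forms are:

**(A1′)** $\int e^{|\xi|/H}\mu(d\xi)\le H$ for all $\mu\in\Theta$.

**(A2′)** $a_\mu\ge H^{-1}I$ for all $\mu\in\Theta$.

Condition (A2) is only a normalization. Every family satisfies it, for some $H$, on the linear span of its supports. In particular, all the $a_\mu$ may be singular.

For $x>0$, let $\mathcal C(x)$ be the class of bounded positive Lipschitz functions whose distributional derivatives satisfy
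$$
|D_y\varphi|\le x\varphi,\qquad \|D_y^2\varphi\|\le x^2\varphi,\qquad |D_z\varphi|\le x^2\varphi .
$$
Our first theorem bounds the relative error for this class.

**Theorem 2.1.** *Assume (A1′) and (A2). For all $0<x\le c\sqrt n$ and $\varphi\in\mathcal C(x)$,*
$$
\left|\ln\frac{\mathcal E_n^\pm\varphi}{\mathcal G^\pm\varphi}\right|\le C\,\frac{x^2+x^3}{\sqrt n}.
$$
*If $\sup\varphi\le2\inf\varphi$, then (A1′) can be replaced by (A1).*

The second theorem gives the rate in Peng's CLT.

**Theorem 2.2.** *Assume (A1) and (A2), and let $n\ge2$.*

**[i]** *If $\varphi$ is bounded and Lipschitz, then*
$$
|\mathcal E_n^\pm\varphi-\mathcal G^\pm\varphi|\le\frac{C}{\sqrt n}\big(\|D_y^2\varphi\|_\infty+\|D_z\varphi\|_\infty\big).
$$

**[ii]** *If $\varphi$ is $1$-Lipschitz, then $|\mathcal E_n^\pm\varphi-\mathcal G^\pm\varphi|\le Cn^{-1/4}$.*

**[iii]** *If $\varphi$ is $1$-Lipschitz and (A2′) holds, then $|\mathcal E_n^\pm\varphi-\mathcal G^\pm\varphi|\le Cn^{-1/2}\ln n$.*

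We turn to tail probabilities. Let $d=1$ and $\Gamma=[\underline\sigma^2,\overline\sigma^2]$ with $\underline\sigma>0$, and set
$$
\Psi_n(x)=\sup_{\mathcal M}\mathbf P\big(S_n>x\sqrt{\langle S\rangle_n}\big),\qquad
\Psi(x)=\sup_{\mathcal M_c}\mathbf P\big(M_1>x\sqrt{\langle M\rangle_1}\big).
$$
For standardized martingales the limit is explicit (see Peng and Zhou [20]):
$$
\sup_{\mathcal M_c}\mathbf P(M_1>x\overline\sigma)=\frac{2\overline\sigma}{\overline\sigma+\underline\sigma}\big(1-\Phi(x)\big),\qquad x\ge0. \tag{2.1}
$$

**Theorem 2.3.** *Assume $d=1$, (A1′) and (A2′). For all $n\ge C$ and $0\le x\le c\sqrt n$,*
$$
\left|\ln\frac{\Psi_n(x)}{\Psi(x)}\right|\le C\left(\frac{x^3}{\sqrt n}+(1+x)\frac{(\ln n)^{5/2}}{\sqrt n}\right).
$$
*The same bound holds for the ratio of $\sup_{\mathcal M}\mathbf P(S_n>x\overline\sigma\sqrt n)$ to (2.1).*

Both $\Psi_n$ and $\Psi$ are nonincreasing, and $\Psi(x)\le e^{-cx^2}$. Applying the theorem for $x\le n^{1/6}$ therefore gives the following corollary.

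**Corollary 2.1.** *Under the conditions of Theorem 2.3, $\Psi_n(x)/\Psi(x)\to1$ uniformly for $0\le x=o(n^{1/6})$, and*
$$
\sup_{x\ge0}|\Psi_n(x)-\Psi(x)|\le C\,\frac{(\ln n)^{5/2}}{\sqrt n}.
$$

*Remark 2.1.* Let $\Theta$ consist of one real law with a nonzero third moment. The function $\sin y$ shows that [i] is optimal and that [iii] is optimal up to the logarithm. Cramér's expansion shows that the term $x^3/\sqrt n$ and the range $o(n^{1/6})$ cannot be improved. We do not claim that the powers of $\ln n$ are optimal.

*Remark 2.2.* The exponent in [ii] is optimal under (A1) and (A2). Let $\Theta$ consist of the Rademacher law and of the law that puts mass $1/(32n)$ on each of $\pm K$ and the rest on $0$. Here $K=n^{1/p}$ with $2<p\le4$, so the $p$th moments are bounded by $1$. For the concave function $\varphi=-|y|$,
$$
\mathcal E_n^+\varphi\ge-\frac{K}{16\sqrt n},\qquad \mathcal G^+\varphi=-\sqrt{\frac2\pi}\,\frac{K}{4\sqrt n}.
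$$
The difference is at least $cn^{1/p-1/2}$. The case $p=4$ gives the claim. The case $p<4$ shows that [ii] fails under any lower moment. So does [i], because it implies [ii].

## 3. Applications

### 3.1. Approximation by continuous martingales

Theorem 2.2 concerns extreme values, but it also gives a bound for each individual martingale. Let $W_1$ denote the Wasserstein distance of order one.

**Corollary 3.1.** *Let $\Gamma$ be a compact convex set of matrices $a\ge H^{-1}I$. Let $S$ be a martingale with $\mathbf E(\eta_i\eta_i^{\mathsf T}|\mathcal F_{i-1})\in\Gamma$ and $\mathbf E(|\eta_i|^4|\mathcal F_{i-1})\le H$. For each $n\ge2$ there is $M\in\mathcal M_c$ such that*
$$
W_1\Big(\big(S_n/\sqrt n,\langle S\rangle_n/n\big),\ \big(M_1,\langle M\rangle_1\big)\Big)\le C\,\frac{\ln n}{\sqrt n}.
$$

### 3.2. Regression with adaptive design

Consider the model $Y_k=\theta X_k+\varepsilon_k$. The errors are i.i.d., with mean $0$, variance $1$ and a finite exponential moment. Each $X_k$ is a function of the earlier observations, subject only to $0<\underline\sigma\le|X_k|\le\overline\sigma$. Set $V_n^2=\sum_{k\le n}X_k^2$ and $\hat\theta_n=V_n^{-2}\sum_{k\le n}X_kY_k$.

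**Corollary 3.2.** *If $0\le x_n=o(n^{1/6})$, then the supremum over all designs satisfies*
$$
\sup\mathbf P\big(\theta\notin[\hat\theta_n-x_n/V_n,\infty)\big)=\Psi(x_n)(1+o(1)).
$$

Thus the quantiles of $\Psi$ are the asymptotically sharp critical values when the design is unknown, even for rapidly vanishing risk levels. They differ from the normal quantiles when $\underline\sigma<\overline\sigma$. For example, $\Psi(0)=\overline\sigma/(\overline\sigma+\underline\sigma)$ by (2.1).

## 4. Preliminary lemmas

For bounded Lipschitz $f$, define
$$
P_\mu f(y,z)=\int f(y+\xi,z+a_\mu)\,\mu(d\xi),\qquad Tf=\sup_{\mu\in\Theta}P_\mu f,
$$
and
$$
G_tf(y,z)=\sup_{\mathcal M_c}\mathbf Ef(y+M_t,z+\langle M\rangle_t)=\sup_{\mathcal M_c}\mathbf Ef(y+\sqrt tM_1,z+t\langle M\rangle_1). \tag{4.1}
$$
Backward induction gives $T^nf(y,z)=\sup_{\mathcal M}\mathbf Ef(y+S_n,z+\langle S\rangle_n)$. This supremum is approached by choosing the law of each step as a function of the time and the current state.

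We use two known facts, valid under (A1).

* The operators $G_t$ form a semigroup. The function $G_tf$ is the bounded viscosity solution of (1.4) with initial value $f$, and the comparison principle holds for bounded uniformly continuous sub- and supersolutions [12, 19].
* Peng's CLT: $\mathcal E_n^\pm\varphi\to\mathcal G^\pm\varphi$ for every bounded Lipschitz $\varphi$ [19, Chapter 2].

In Lemma 4.1 and Section 5, all suprema may be replaced by infima. The upper sign in $\pm$ refers to suprema and the lower sign to infima. There we fix $f\in\mathcal C(\lambda)$ with $\lambda\le c$, put
$$
\omega(r)=\min\{e^{\lambda r},\ \sup f/\inf f\},
$$
and assume
$$
\sup_{\mu\in\Theta}\int(1+|\xi|)^4\,\omega(|\xi|)\,\mu(d\xi)\le C. \tag{4.2}
$$
This holds under either set of hypotheses in Theorem 2.1.

A *multiplier* is a random variable $R\in[0,1]$ with $\mathbf ER^2=1/2$. With $\xi\sim\mu$ independent of $R$, set
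$$
P_\mu^Rf(y,z)=\mathbf Ef(y+R\xi,z+a_\mu/2),\qquad T_Rf=\sup_\mu P_\mu^Rf .
$$
Since $\xi$ is centered, Taylor's formula and (4.2) give, with $\kappa=C\lambda^2$,
$$
|\ln(P_\mu f/f)|\le\kappa,\qquad|\ln(P_\mu^Rf/f)|\le\kappa/2,\qquad|D_z\ln f|\le\kappa. \tag{4.3}
$$
All these operators are monotone, positively homogeneous and translation invariant.

The first lemma is a multiplicative version of Chernoff's $\sqrt n$-lemma [4].

**Lemma 4.1.** *Let $B$ be a Bernoulli variable with mean $1/2$. Then*
$$
|\ln(T_B^{2n}f/T^nf)|\le C(\lambda^2\sqrt n+n\lambda^4).
$$

*Proof.* For $\beta\in\mathbf S^d\times\mathbf R$, set $\rho(\beta)=2\kappa\sqrt{n+|\beta|^2}$. Let $\epsilon=C(\kappa/\sqrt n+\kappa^2)$. We show by induction on $N$ that, for all integers $N,j\ge0$ and all $b\in\mathbf S^d$,
$$
\big|\ln T_B^Nf(y,z+b)-\ln T^jf(y,z)\big|\le\rho(b,j-N/2)+N\epsilon. \tag{4.4}
$$
If $N=0$ or $j=0$, this follows from (4.3).

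Let $j\ge1$ and $\mu\in\Theta$. Put $\beta=(b,j-(N+1)/2)$, $\delta=(a_\mu/2,1/2)$, $\rho_1=\rho(\beta+\delta)$ and $\rho_2=\rho(\beta-\delta)$. Use (4.4) with $j$ on $\{B=0\}$ and with $j-1$ on $\{B=1\}$. This gives
$$
P_\mu^BT_B^Nf(y,z+b)\le\tfrac12e^{N\epsilon}\big(e^{\rho_1}T^jf+e^{\rho_2}P_\mu T^{j-1}f\big)(y,z),
$$
and the reverse inequality with all three exponents negated. Since $|D\rho|\le2\kappa$ and $\|D^2\rho\|\le2\kappa/\sqrt n$,
$$
\tfrac12(e^{\rho_1}+e^{\rho_2})\le e^{\rho(\beta)+\epsilon},\qquad \tfrac12(e^{-\rho_1}+e^{-\rho_2})\ge e^{-\rho(\beta)-\epsilon}.
$$
One half of (4.4) for $N+1$ follows because $\pm(P_\mu T^{j-1}f-T^jf)\le0$ for all $\mu$. The other half follows by choosing $\mu$ to make this difference arbitrarily small. Finally take $N=2n$, $j=n$ and $b=0$. ∎

For positive definite matrices, put
$$
\mathcal D(A,\bar A)=\operatorname{tr}(\bar A^{-1}A)-d-\ln\det(\bar A^{-1}A)\ge0 .
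$$

**Lemma 4.2.** *Let $A(t)$, $0\le t\le1$, be a continuous family of positive definite matrices. For $\xi\in\mathbf R^d$, set $\alpha(t)=\xi\cdot A(t)\xi$ and $m=\int_0^1\alpha(t)\,dt$. For every positive definite $\bar A$,*
$$
\int_0^1|\alpha(t)-m|\,dt\le m\Big(2\int_0^1\mathcal D(A(t),\bar A)\,dt\Big)^{1/2}.
$$

*Proof.* Assume $\xi\ne0$, and put $b=\xi\cdot\bar A\xi$ and $\psi(r)=r-1-\ln r$. The ratio $\alpha(t)/b$ is a convex combination of the eigenvalues of $\bar A^{-1}A(t)$. As $\psi$ is convex and nonnegative, $\psi(\alpha(t)/b)\le\mathcal D(A(t),\bar A)$. Moreover,
$$
\int_0^1\psi(\alpha/b)\,dt=\psi(m/b)+\int_0^1\ln(m/\alpha)\,dt\ge\frac12\Big(\int_0^1|\alpha/m-1|\,dt\Big)^2
$$
by Pinsker's inequality for the densities $1$ and $\alpha/m$. ∎

The last lemma describes the smoothing caused by ellipticity. For $p\in[0,1]$, write $w(p)=\min\{p,1-p\}$ and $\ell(p)=\ln(e/w(p))$.

**Lemma 4.3.** *Assume (A1) and (A2′). Let $f$ be bounded and Lipschitz, and put $u_t=G_tf$. Fix $t>0$, $(y,z)$ and $M\in\mathcal M_c$. There is a smooth function $p$ on $\mathbf R^d$ with*
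$$
p(0)=\mathbf Ef(y+M_t,z+\langle M\rangle_t),\qquad p(h)\le u_t(y+h,z),
$$
*which has the following properties.*

**[i]** *If $f$ is $1$-Lipschitz in $y$ and $t^{-1/2}$-Lipschitz in $z$, then $\|D^2p\|\le C/\sqrt t$.*

**[ii]** *If $0\le f\le1$, then $|Dp|\le Cw(p)\sqrt{\ell(p)/t}$ and $\|D^2p\|\le Cw(p)\ell(p)/t$.*

*Furthermore, for every $a\in\Gamma$, in the sense of distributions in $(y,z)$,*
$$
\big\langle a,\tfrac12D_y^2u_t+D_zu_t\big\rangle\le\limsup_{\delta\downarrow0}\frac{u_{t+\delta}-u_t}{\delta}. \tag{4.5}
$$

*Proof.* Set
$$
N=\frac1t\int_0^ta_s^{-1}dM_s,\qquad J=\frac1{t^2}\int_0^ta_s^{-1}ds\le\frac HtI,\qquad d\mathbf P_h=e^{h\cdot N-h\cdot Jh/2}\,d\mathbf P .
$$
By Girsanov's theorem, $M_s-sh/t$, $s\le t$, is a $\mathbf P_h$-martingale with the same quadratic characteristic. Let $F=f(y+M_t,z+\langle M\rangle_t)$ and $p(h)=\mathbf E_hF$. Then $p(h)\le u_t(y+h,z)$. With $N_h=N-Jh$,
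$$
Dp=\mathbf E_h(FN_h),\qquad D^2p=\mathbf E_h\big(F(N_hN_h^{\mathsf T}-J)\big).
$$
Both weights are centered under $\mathbf P_h$, and $\mathbf E_he^{ct|N_h|^2}\le2$.

For [i], subtract $f(y+h,z)$ from $F$ and use the Cauchy–Schwarz inequality. For [ii], Jensen's inequality shows that, for any random variables $0\le V\le1$ and $Z$ with $\mathbf Ee^{cZ^2}\le2$,
$$
\mathbf E(VZ^2)\le C\,\mathbf EV\,\ln(e/\mathbf EV). \tag{4.6}
$$
Apply this under $\mathbf P_h$ to $V=F$ and to $V=1-F$, using Cauchy–Schwarz for $Dp$.

Finally, the semigroup property gives $\mathbf Eu_t(y+\sqrt{\delta a}\,Z,z+\delta a)\le u_{t+\delta}(y,z)$ for a standard normal vector $Z$. Subtract $u_t$, divide by $\delta$ and integrate against a nonnegative test function. By (4.1), the quotients $(u_{t+\delta}-u_t)/\delta$ are bounded, so Fatou's lemma gives (4.5). ∎

## 5. Proof of Theorem 2.1

The main step is to show that the choice of multiplier matters little.

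**Lemma 5.1.** *Assume (A2) and (4.2). For any two multipliers $R$ and $R'$,*
$$
|\ln(T_R^nf/T_{R'}^nf)|\le C(\lambda^2\sqrt n+n\lambda^3).
$$

We make three reductions.

1. Mollification preserves $\mathcal C(\lambda)$, so we may assume that $f$ is smooth.
2. We may assume that $\Theta$ is finite. Indeed, take increasing finite subfamilies that satisfy (A2) and have a weakly dense union. The corresponding functions $T_R^nf$ converge monotonically to that of $\Theta$.
3. By the triangle inequality, one choice of $R'$ suffices. We let $R'$ be uniform on $[0,1]$ with probability $3/4$, and equal to $1$ otherwise.

### 5.1. Interpolation and conjugate kernels

For $s\in[0,1]$, let $R_s$ have the law of $R'$ with probability $s$ and that of $R$ with probability $1-s$. Write $P_{\mu,s}=P_\mu^{R_s}$. We replace the supremum or infimum by a power mean:
$$
v_0=f,\qquad v_{k+1}=\Big(\frac1{|\Theta|}\sum_\mu(P_{\mu,s}v_k)^q\Big)^{1/q}.
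$$
Here $\pm q>1$ is so large that $|\Theta|^{1/|q|}\le e^\kappa$. As $q\to\pm\infty$, we have $v_n\to T_{R_s}^nf$. No constant below depends on $q$ or $|\Theta|$.

Define weights, which depend on $k$ and $(y,z)$, and conjugate Markov kernels by
$$
\pi_\mu=\frac{(P_{\mu,s}v_k)^q}{\sum_\nu(P_{\nu,s}v_k)^q},\qquad Q_kg=\sum_\mu\pi_\mu\frac{P_{\mu,s}(v_kg)}{P_{\mu,s}v_k}.
$$
Differentiation gives $D\ln v_{k+1}=Q_k(D\ln v_k)$. Also $\inf f\le v_k\le\sup f$. Hence
$$
|D_y\ln v_k|\le\lambda,\qquad|D_z\ln v_k|\le\lambda^2,\qquad\frac{v_k(y+h,z)}{v_k(y,z)}\le\omega(|h|). \tag{5.1}
$$
Differentiating twice in $y$, we get
$$
\frac{D_y^2v_{k+1}}{v_{k+1}}=Q_k\Big(\frac{D_y^2v_k}{v_k}\Big)+(q-1)\operatorname{Cov}_\pi\big(D_y\ln P_{\mu,s}v_k\big).
$$
Therefore the matrices
$$
A_k=2I\pm\frac{D_y^2v_k}{\lambda^2v_k}
$$
satisfy
$$
A_{k+1}\ge Q_kA_k,\qquad A_k\ge I. \tag{5.2}
$$
Differentiating in $s$, we get
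$$
\partial_s\ln v_{k+1}=Q_k(\partial_s\ln v_k)+e_k,\qquad e_k=\sum_\mu\pi_\mu\frac{(P_\mu^{R'}-P_\mu^R)v_k}{P_{\mu,s}v_k}. \tag{5.3}
$$

### 5.2. Upper bound for averaged Hessians

The matrices $A_k$ need not be uniformly bounded from above. We show that their averages over segments are bounded.

By (4.3), monotonicity and homogeneity, $|\ln(v_{k+1}/v_k)|\le\kappa$. The choice of $q$ then gives $\pm\ln(P_{\mu,s}v_k/v_k)\le2\kappa$ for every $\mu$. Let $\zeta=R_s\xi$, where $\xi$ follows the mixture in (A2). After removing the shift in $z$ by (5.1), we obtain
$$
\pm\big(\mathbf Ev_k(y+\zeta,z)-v_k(y,z)\big)\le C\lambda^2v_k(y,z). \tag{5.4}
$$
The vector $\zeta$ is centered, has covariance at least $I/(2H)$ and has a bounded fourth moment. Thus $\mathbf E(\zeta\cdot e)_+=\frac12\mathbf E|\zeta\cdot e|\ge c$ for all unit vectors $e$. By the Paley–Zygmund inequality, there is a constant $r_0>0$ such that
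$$
\mathbf P(\zeta\cdot e>r_0)\ge r_0\qquad\text{for all unit vectors }e. \tag{5.5}
$$

Fix $(y,z)$ and consider
$$
W(h)=\pm\frac{v_k(y+h,z)-v_k(y,z)-h\cdot D_yv_k(y,z)}{\lambda^2v_k(y,z)}+\int_0^{|h|}r\,\omega(r)\,dr .
$$
By (5.1) and (5.2), the Hessian of the first term is at least $-\omega(|h|)I$. That of the second term is at least $\omega(|h|)I$. So $W$ is convex. It is nonnegative because $W(0)=0$ and $DW(0)=0$. By (5.4) and (4.2), $\mathbf EW(\zeta)\le C$.

By convexity, $W\ge W(h)$ on a half-space whose boundary contains $h$. For $|h|\le r_0$, (5.5) therefore gives $W(h)\le C$. Consequently $|DW(h)|\le C$ for $|h|\le r_0/2$. Together with (5.1), this shows that $D_y\ln v_k$ changes by at most $C\lambda^2$ over a distance $r_0/2$. Adding such estimates along a segment, we get
$$
|D_y\ln v_k(y+h,z)-D_y\ln v_k(y,z)|\le C\lambda^2(1+|h|),\qquad h\in\mathbf R^d. \tag{5.6}
$$
Since $D^2v/v=D^2\ln v+D\ln v\,(D\ln v)^{\mathsf T}$, it follows that
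$$
\int_0^1\xi\cdot A_k(y+t\xi,z)\xi\,dt\le C(1+|\xi|)^2\qquad\text{for all }y,z,\xi. \tag{5.7}
$$

### 5.3. The error of one step

Fix $(y,z)$, put $\bar A=Q_kA_k(y,z)$, and define
$$
g_k=\ln\det(Q_kA_k)-Q_k(\ln\det A_k).
$$
At the point $(y,z)$ we have $g_k=Q_k\big(\mathcal D(A_k,\bar A)\big)$.

For $\mu\in\Theta$, let $\xi\sim\mu$ and $z'=z+a_\mu/2$. Put
$$
\alpha(t)=\xi\cdot A_k(y+t\xi,z')\xi,\qquad \gamma_\mu(\xi)=\int_0^1\mathcal D\big(A_k(y+t\xi,z'),\bar A\big)\,dt .
$$
By (5.1) and (4.2), $c\le P_{\mu,s}v_k(y,z)/v_k(y,z')\le C$. The law of $R_s$ dominates $3s/4$ times the uniform law, and $\mathcal D\ge0$. Hence
$$
g_k\ge cs\sum_\mu\pi_\mu\,\mathbf E\frac{\gamma_\mu(\xi)}{\omega(|\xi|)}. \tag{5.8}
$$

Let $K(t)=\mathbf E(R'-t)_+-\mathbf E(R-t)_+$. Then $|K|\le1$, and $\int_0^1K=0$ because the second moments of $R$ and $R'$ agree. Taylor's formula gives
$$
(P_\mu^{R'}-P_\mu^R)v_k(y,z)=\pm\lambda^2\,\mathbf E\int_0^1K(t)\,v_k(y+t\xi,z')\big(\alpha(t)-2|\xi|^2\big)\,dt .
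$$
By (5.1),
$$
|v_k(y+t\xi,z')-v_k(y,z')|\le\lambda|\xi|\,\omega(|\xi|)\,v_k(y,z').
$$
So replacing $v_k(y+t\xi,z')$ by $v_k(y,z')$ costs at most $C\lambda^3v_k(y,z')$, by (5.7) and (4.2). Since $\int K=0$, we may then replace $2|\xi|^2$ by $\int_0^1\alpha$. Lemma 4.2 and (5.7) yield
$$
|e_k|\le C\lambda^2\sum_\mu\pi_\mu\,\mathbf E\Big[(1+|\xi|)^2\sqrt{\gamma_\mu(\xi)}\Big]+C\lambda^3 .
$$
By the Cauchy–Schwarz inequality, (4.2) and (5.8),
$$
|e_k|\le C\lambda^2\sqrt{g_k/s}+C\lambda^3\le\frac{C\lambda^2}{\sqrt s}\Big(\sqrt n\,g_k+\frac1{\sqrt n}\Big)+C\lambda^3. \tag{5.9}
$$

### 5.4. Completion of the proofs

By (5.2), $Q_k(\ln\det A_k)+g_k\le\ln\det A_{k+1}$ and $\ln\det A_0\ge0$. Induction in (5.3), with the constant of (5.9), gives
$$
|\partial_s\ln v_k|\le\frac{C\lambda^2}{\sqrt s}\Big(\sqrt n\,\ln\det A_k+\frac k{\sqrt n}\Big)+Ck\lambda^3 .
$$
Take $k=n$ and average over the unit cube centered at $y$. The average of $\ln\det A_n\le\operatorname{tr}A_n$ is at most $C$, by (5.7) for the coordinate vectors. By (5.6), the average of $\ln v_n$ differs from $\ln v_n(y,z)$ by at most $C\lambda^2$. Now integrate over $s\in(0,1)$ and let $q\to\pm\infty$. This proves Lemma 5.1. ∎

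Let $\varphi\in\mathcal C(x)$, and set $f(y,z)=\varphi(y/\sqrt n,z/n)$. Then $f\in\mathcal C(x/\sqrt n)$ and $T^nf(0,0)=\mathcal E_n^\pm\varphi$. For the constant multiplier $R=2^{-1/2}$, we have $T_R^{2n}f(0,0)=\mathcal E_{2n}^\pm\varphi$. Lemma 4.1 and Lemma 5.1, applied to this $R$ and to $B$, give
$$
\left|\ln\frac{\mathcal E_{2n}^\pm\varphi}{\mathcal E_n^\pm\varphi}\right|\le C\,\frac{x^2+x^3}{\sqrt n}.
$$
Sum these inequalities for $n,2n,4n,\dots$ and identify the limit by Peng's CLT. Theorem 2.1 follows. ∎

By translation and scaling, the theorem can also be written as
$$
|\ln(T^mg/G_mg)|\le C(\lambda^2\sqrt m+m\lambda^3),\qquad g\in\mathcal C(\lambda),\quad\lambda\le c, \tag{5.10}
$$
both for suprema and for infima.

## 6. Proof of Theorem 2.2

It suffices to treat suprema. By truncation, we may assume that $\varphi$ is bounded.

**[i]** Suppose that $\|D_y^2\varphi\|_\infty+\|D_z\varphi\|_\infty\le1$. For large $K$, the function $K+\varphi$ belongs to $\mathcal C(\sqrt{2/K})$, and its supremum is at most twice its infimum. Theorem 2.1 bounds its relative error by $C/(K\sqrt n)$. Its absolute error is therefore at most $C/\sqrt n$.

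**[ii]** Mollify $\varphi$ in $y$ at scale $\delta\le1$. By [i], the error is at most $C\delta+C/(\delta\sqrt n)$. Take $\delta=n^{-1/4}$.

**[iii]** Put $f(y,z)=\sqrt n\,\varphi(y/\sqrt n,z/n)$ and $u_t=G_tf$. For $0<t\le n$, we have $|D_zu_t|\le t^{-1/2}$, and (4.1) gives $|u_{t+\delta}-u_t|\le C\delta/\sqrt t$.

Lemma 4.3[i], applied to nearly optimal martingales, gives
$$
u_t(y+h,z)+u_t(y-h,z)-2u_t(y,z)\ge-C|h|^2/\sqrt t .
$$
Thus $D_y^2u_t\ge-Ct^{-1/2}I$. Inequality (4.5) and (A2′) supply the matching upper bound, so $\|D_y^2u_t\|_\infty\le C/\sqrt t$. After scaling, [i] shows that for integers $m\le t$,
$$
\|T^mu_t-u_{t+m}\|_\infty\le C\sqrt m\,\big(\|D_y^2u_t\|_\infty+\|D_zu_t\|_\infty\big)\le C .
$$
Also $\|Tf-u_1\|_\infty\le C$. The operator $T$ is a contraction in the uniform norm. Passing through the times $1,2,4,\dots,n$, we obtain $\|T^nf-u_n\|_\infty\le C\ln n$. Division by $\sqrt n$ finishes the proof. ∎

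## 7. Proof of Theorem 2.3

Put $\gamma(z)=x\sqrt{\max\{z,n\underline\sigma^2\}}$ in the normalized case and $\gamma(z)=x\overline\sigma\sqrt n$ in the standardized case. In both cases, $\Psi_n$ and $\Psi$ denote the two suprema to be compared. Set
$$
\Delta(y,z)=y-\gamma(z),\qquad f=\min\{1,\Delta_+\},\qquad u_t=G_tf .
$$
For any function $g$, write $g^{[r]}(y,z)=g(y+r,z)$. Since $f\le\mathbf 1_{\{\Delta>0\}}\le f^{[1]}$,
$$
T^nf(0,0)\le\Psi_n\le T^nf(1,0),\qquad u_n(0,0)\le\Psi\le u_n(1,0). \tag{7.1}
$$
With a large constant $K_1$, define
$$
L=\ln n,\qquad\lambda=K_1\frac{x+\sqrt L}{\sqrt n},\qquad k=\lceil L/\lambda^2\rceil,\qquad\chi=\frac1{1+e^{-\lambda\Delta}}.
$$
Then $\gamma$ is $\lambda$-Lipschitz, $\chi\in\mathcal C(\lambda)$ and $k<n$. In the range of the theorem, $\lambda$ is as small as we wish.

### 7.1. Some lemmas

In this subsection, $w=w(u_t)$ and $\ell=\ell(u_t)$.

**Lemma 7.1.** *For all $t>0$, we have $0\le\partial_yu_t\le Cw\sqrt{\ell/t}$. For $0<t\le k$,*
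$$
|\partial_y^2u_t|+|\partial_zu_t|\le Cw(\ell+L)/t .
$$

*Proof.* Clearly $u_t$ is nondecreasing in $y$. Let $\Xi$ be a primitive of $1/(w(p)\sqrt{\ell(p)})$ on $(0,1)$. By Lemma 4.3[ii], $\Xi(p(h))$ is $Ct^{-1/2}$-Lipschitz. Taking nearly optimal martingales, we see that $\Xi(u_t)$ has the same property in $y$. This is the first assertion. Second differences, as in Section 6, give $\partial_y^2u_t\ge-Cw\ell/t$.

Since $\gamma$ is $\lambda$-Lipschitz, $u_t(y,z+b)\le u_t(y+\lambda|b|,z)$. For $t\le k$ we have $\lambda\le\sqrt{2L/t}$, and the bound on $\partial_zu_t$ follows.

It remains to bound the right-hand side of (4.5). For $M\in\mathcal M_c$ and $s$ near $t/2$, put
$$
F_s=u_{t/2}(y+\sqrt sM_1,z+s\langle M\rangle_1),\qquad p_s=\mathbf EF_s .
$$
The first-order bounds give, for almost every $s$,
$$
|p_s'|\le\frac Ct\,\mathbf E\big[w(F_s)(\ell(F_s)+M_1^2+L)\big]\le\frac Ct\,w(p_s)(\ell(p_s)+L).
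$$
The second inequality uses (4.6), the concavity of $w$, and the fact that $r\ln(e/r)$ is concave and increasing on $[0,1]$. This differential inequality passes, as above, to $\sup_Mp_s=u_{t/2+s}(y,z)$. Now (4.5) gives the upper bound for $\partial_y^2u_t$. ∎

A martingale with constant variance shows that $u_n(0,0)\ge e^{-C(1+x)^2}$. By Lemma 7.1, $\sqrt{\ln(e/u_n)}$ is $Cn^{-1/2}$-Lipschitz in $y$. Hence, if $K_1$ is large enough,
$$
\partial_y\ln u_n(y,0)\le
\begin{cases}
C(1+x)/\sqrt n, & y\ge-\sqrt n,\\
\lambda/2, & y\ge-(x+\sqrt L)\sqrt n .
\end{cases} \tag{7.2}
$$
Moreover, $f/2\le\chi\le\sum_{j\ge0}e^{-j}f^{[1+(j+1)/\lambda]}$. Sublinearity and (7.2) therefore give
$$
\tfrac12u_n(y,0)\le G_n\chi(y,0)\le Cu_n(y,0),\qquad y\ge-(x+\sqrt L)\sqrt n . \tag{7.3}
$$

The next lemma converts relative errors into shifts. Its proof adapts the semigroup approach to isoperimetry of Bakry and Ledoux [1].

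**Lemma 7.2.** *For $0\le\epsilon\le1/4$ and $r=1+C\epsilon\sqrt t$,*
$$
u_t^{[-r]}\le u_t-\epsilon u_t(1-u_t)\le u_t+\epsilon u_t(1-u_t)\le u_t^{[r]}.
$$

*Proof.* Let $\Lambda(p)=p+2\epsilon p(1-p)$, so that $\Lambda'\ge1/2$ and $\Lambda''=-4\epsilon$ on $[0,1]$. Put $\tilde u(t,y,z)=\Lambda(u_t(y-K\epsilon\sqrt t,z))$. By the chain rule and (1.4),
$$
\partial_t\tilde u-\sup_{a\in\Gamma}a\big(\tfrac12\partial_y^2\tilde u+\partial_z\tilde u\big)\le\epsilon\,\partial_yu_t\Big(2\overline\sigma^2\partial_yu_t-\frac K{4\sqrt t}\Big).
$$
This is nonpositive for a large constant $K$, because $0\le\partial_yu_t\le C/\sqrt t$. The calculation is valid in the viscosity sense: $\Lambda$ is increasing, and any test function touching $u$ obeys the same gradient bounds at the contact point.

At time zero, $\Lambda(f)\le f^{[1]}$. The comparison principle gives $\Lambda(u_t)\le u_t^{[r]}$, which implies the last inequality. It also gives $u_t\ge P:=\Lambda(p)$, where $p=u_t^{[-r]}$. Since $P(1-P)\le2p(1-p)$, we have $P-\epsilon P(1-P)\ge p$. The first inequality follows by monotonicity. ∎

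### 7.2. The case $x\le n^{1/6}$

We have $f\le e^{4\lambda\Delta}$ and $k\lambda^2\le2L$. Also $\mathbf Ee^{4\lambda S_k}$ and $\mathbf Ee^{4\lambda M_k}$ are at most $e^{Ck\lambda^2}$. Hence, for some constant $C_0$,
$$
\max\{T^kf,u_k\}\le n^{C_0}\chi^4,\qquad\chi\le n^{C_0}G_k\chi. \tag{7.4}
$$
The second inequality follows from $G_k\chi\ge\chi\,\mathbf Ee^{-\lambda|M_k|-Ck\lambda^2}$. Set $\vartheta=n^{-C_0-1}$ and $\tau=\vartheta^3$.

**The last $k$ steps.** We claim that, with $r=CL^{5/2}$,
$$
u_k^{[-r]}-CL\tau\le T^kf\le u_k^{[r]}+CL\tau. \tag{7.5}
$$
Let $t_0=\min\{k,\lceil K_2L^3\rceil\}$, where $K_2$ is a large constant. By Bernstein's inequality, $|S_{t_0}|$ and $|M_{t_0}|$ are at most $CL^2$ outside events of probability $\tau$. During that time $\gamma$ changes by at most $C\lambda t_0\le CL^2$. Comparing both $T^{t_0}f$ and $u_{t_0}$ with shifts of $f$, we get
$$
u_{t_0}^{[-CL^2]}-2\tau\le T^{t_0}f\le u_{t_0}^{[CL^2]}+2\tau .
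$$

Now let $t_0\le t<k$ and $t'=\min\{2t,k\}$. By Lemma 7.1, both $u_t+\tau$ and $1-u_t+\tau$ belong to $\mathcal C(C\sqrt{L/t})$. Apply (5.10) with suprema to the first function and with infima to the second. This gives
$$
|T^{t'-t}u_t-u_{t'}|\le\epsilon\,u_{t'}(1-u_{t'})+\tau,\qquad\epsilon=CL^{3/2}/\sqrt t,
$$
where $\epsilon\le1/4$ by the choice of $K_2$. By Lemma 7.2,
$$
u_{t'}^{[-CL^{3/2}]}-\tau\le T^{t'-t}u_t\le u_{t'}^{[CL^{3/2}]}+\tau .
$$
The operator $T$ is monotone and commutes with shifts and with the addition of constants. At most $CL$ doublings lead from $t_0$ to $k$, which proves (7.5).

**The first $n-k$ steps.** Put $g=u_k+\vartheta\chi$. For large $n$,
$$
\min\{CL\tau,\ n^{C_0}\chi^4\}\le(CL\tau)^{3/4}n^{C_0/4}\chi\le\vartheta\chi .
$$
Therefore (7.4) and (7.5) imply
$$
(g-2\vartheta\chi)^{[-r]}\le T^kf\le g^{[r]}. \tag{7.6}
$$

We check that $g\in\mathcal C(C\lambda)$. Where $w(u_k)\ge\tau$, we have $\ell(u_k)\le CL$. Elsewhere, (7.4) gives
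$$
w(u_k)\ell(u_k)\le C\tau^{1/2}u_k^{1/4}\le\vartheta\chi .
$$
In both cases $w(u_k)(\ell(u_k)+L)\le CLg$. The assertion follows from Lemma 7.1, since $L/k\le\lambda^2$.

Apply (5.10) to $g$ and to $\chi$ with $m=n-k$. The error is at most $\rho=Cn\lambda^3$, which is bounded in the present range. By (7.3) and (7.4), $\vartheta G_{n-k}\chi(y,0)\le Cu_n(y,0)/n$ for $|y|\le r+1$. Thus (7.1), (7.6) and sublinearity give
$$
(e^{-\rho}-C/n)\,u_n(-r,0)\le\Psi_n\le e^\rho(1+C/n)\,u_n(r+1,0).
$$
By (7.1) and (7.2),
$$
\left|\ln\frac{\Psi_n}{\Psi}\right|\le C\,\frac{(x+\sqrt L)^3+(1+x)L^{5/2}}{\sqrt n},
$$
which is the required bound.

### 7.3. The case $x>n^{1/6}$

Now $\rho=Cn\lambda^3$ has the order of $x^3/\sqrt n\ge1$. For every $h\ge0$,
$$
\chi^{[-h]}-2e^{-\lambda h}\chi\le\mathbf 1_{\{\Delta>0\}}\le2\chi .
$$
For $h\le x\sqrt n$, inequalities (5.10), (7.2) and (7.3) give
$$
\tfrac12e^{-\rho-\lambda h/2}-Ce^{\rho-\lambda h}\le\frac{\Psi_n}{u_n(0,0)}\le Ce^\rho .
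$$
Choose $\lambda h=4\rho+K_3$ with a large constant $K_3$. Then $h\le Cx^2\le x\sqrt n$, and the left-hand side is at least $ce^{-3\rho}$. By (7.1) and (7.2), $1\le\Psi/u_n(0,0)\le C$. Hence $|\ln(\Psi_n/\Psi)|\le Cx^3/\sqrt n$, and Theorem 2.3 is proved. ∎

## 8. Proofs of Corollaries 3.1 and 3.2

### 8.1. Proof of Corollary 3.1

Let $\Theta$ be the family of all centered laws with covariance in $\Gamma$ and fourth moment at most $H$. Let $\nu$ be the law of $(S_n/\sqrt n,\langle S\rangle_n/n)$, and let $\mathcal Q$ be the set of laws of $(M_1,\langle M\rangle_1)$, $M\in\mathcal M_c$.

The set $\mathcal Q$ is convex, since one can randomize at time zero. The $1$-Lipschitz functions vanishing at the origin form a convex set that is compact for locally uniform convergence. By Kantorovich duality and the minimax theorem,
$$
\inf_{Q\in\mathcal Q}W_1(\nu,Q)=\sup_{\operatorname{Lip}(\varphi)\le1}\Big(\int\varphi\,d\nu-\sup_{Q\in\mathcal Q}\int\varphi\,dQ\Big).
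$$
Theorem 2.2[iii] bounds the right-hand side by $Cn^{-1/2}\ln n$. Choose a nearly minimizing $Q$. ∎

### 8.2. Proof of Corollary 3.2

Let $\Theta$ be the family of laws of $b\varepsilon_1$ with $\underline\sigma\le|b|\le\overline\sigma$. The martingale $S_n=\sum_{k\le n}X_k\varepsilon_k$ belongs to $\mathcal M$, and
$$
(\hat\theta_n-\theta)V_n=S_n/\sqrt{\langle S\rangle_n}.
$$
For fixed $\theta$, every rule that chooses the next law from the current state is a design. The indicator of an open set is an increasing limit of bounded Lipschitz functions, so such rules approach the supremum $\Psi_n(x_n)$. The claim now follows from Corollary 2.1. ∎
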